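\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\titleformat{\section}{\normalfont\large\scshape\centering}{\thesection.}{.65em}{}
\titleformat{\subsection}{\normalfont\bfseries}{\thesubsection.}{.6em}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\ch}{ch}

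\begin{document}
\begin{center}
{\Large\bfseries Riemann--Roch without Denominators\\ for Coverings in Higher $K$-Theory\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove an exact formula, with no multiplier, for the higher Chern
classes of a direct image along a finite \'etale morphism of smooth
quasi-projective schemes over a perfect field. It shows that the failure
of $c_{n,s}$ to commute with transfers is killed by a squarefree integer,
and vanishes for $n\le s$.

In characteristic zero we determine the least such integer on $K_1$ and
$K_2$ in every weight, and on every $K_s$ away from an explicit finite
set of primes. This answers a question of A. and J. Navarro Garmendia
for $s\le2$. We also deduce that all higher Chern classes commute with
transfers along finite extensions of fields.
\end{abstract}

\setcounter{tocdepth}{1}
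\tableofcontents

\section{Introduction}

For a finite \'etale morphism $f\colon X\to Y$ of smooth varieties the
relative Todd class is $1$, and Grothendieck's theorem reduces to
\[
 \ch(f_!x)=f_*\ch(x).
\]
Integrally this fails, even for $x=[\cO_X]$. Fulton and MacPherson
\cite{FM} expressed the Chern classes of $f_!x$, for $x\in K_0(X)$, in
terms of transfers and multiplicative norms. For the Newton classes
$s_n=n!\ch_n$ they proved
\begin{equation}\label{eq:FM}
 L_n\bigl(s_n(f_!x)-f_*s_n(x)\bigr)=0,\qquad
 L_n=\prod_{\sigma_p(n)\ge p-1}p .
\end{equation}
Here $\sigma_p(n)$ is the sum of the digits of $n$ in base $p$. The
integer $L_n$ is optimal, by the work of Evens and Kahn on induced
representations \cite{EK}. It is the product of the primes dividing
$T_n/n!$, where $T_n=\prod_pp^{\lfloor n/(p-1)\rfloor}$ is the Todd
denominator appearing in Pappas's integral Riemann--Roch theorem
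\cite{Pappas}.

A. and J. Navarro Garmendia \cite{NN} extended Pappas's theorem to higher
$K$-theory. Let $c_{n,s}\colon K_s(X)\to\CH^n(X,s)$ be the higher Chern
class \cite{Gillet}. For $n,s\ge1$ and $f$ finite \'etale, define the
\emph{defect}
\begin{equation}\label{eq:defect}
 \delta_{n,s}(f,x)=c_{n,s}(f_!x)-f_*c_{n,s}(x)\in\CH^n(Y,s).
\end{equation}
In characteristic zero their theorem shows that $T_n/(n-1)!$ kills it.
They leave open the comparison with \eqref{eq:FM}, and end
\cite[\S7]{NN} by asking for the least integer $a_{n,s}$ that kills the
defect of the Newton class $(-1)^{n-1}n\,c_{n,s}$. They show that
$2\mid a_{3,1}\mid4$ and ask whether $a_{3,1}=2$.

We compute the defect itself, and then its order.

\medskip
\noindent\emph{Scope.}
Our results concern finite \'etale morphisms and extensions of fields.
They are narrower than the theorem of \cite{NN}, which covers all
projective morphisms, and they do not improve it in general. For
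$s\ge3$, finitely many primes remain undecided in each $a_{n,s}$.

\subsection{The covering formula}

Let $f$ have degree $m$. For $1\le r\le m$ let $f_r\colon Y_r\to Y$
parametrize the subsets with $r$ elements of the fibers of $f$. Let
$g_r\colon X_r\to Y_r$ be the tautological cover of degree $r$, and put
$P_r=g_{r*}\cO_{X_r}$. In Section~\ref{sec:norms} we attach to a cover
$g\colon U\to V$ of degree $r$ a homomorphism
\[
 \nu_g\colon\CH^j(U,s)\longrightarrow\CH^{rj}(V,s)\qquad(s\ge1).
\]
It vanishes unless $r$ is a power of a prime $p$, and it is killed by
$p$ when $r>1$ is such a power. Write $[\,\cdot\,]_a$ for the component
of codimension $a$.

\begin{theorem}[Covering formula]\label{thm:formula}
Let $f\colon X\to Y$ be a finite \'etale morphism of degree $m$ between
smooth quasi-projective schemes over a perfect field. For $n,s\ge1$ and
$x\in K_s(X)$,
\begin{equation}\label{eq:formula}
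 c_{n,s}(f_!x)=f_*c_{n,s}(x)+\sum_{r=2}^m\ \sum_{j\ge1}
 f_{r*}\Bigl(\nu_{g_r}\bigl(c_{j,s}(x)|_{X_r}\bigr)\cdot
 \bigl[c(P_r)^{-j}\bigr]_{n-rj}\Bigr)
\end{equation}
in $\CH^n(Y,s)$.
\end{theorem}

The terms with $2j\le s$ turn out to vanish. This has the following
consequence.

\begin{corollary}\label{cor:fields}
One has $c_{n,s}(f_!x)=f_*c_{n,s}(x)$ whenever $n\le s$. For a finite
extension of fields the same equality holds for all $n,s\ge1$.
\end{corollary}

\subsection{Optimal coefficients}

Let $b_{n,s}$ be the least positive integer that kills
$\delta_{n,s}(f,x)$ for all $f$ and $x$ as above, over all fields of
characteristic zero. Then
\begin{equation}\label{eq:ab}
 a_{n,s}=b_{n,s}/\gcd(b_{n,s},n).
\end{equation}

\begin{theorem}[Optimal coefficients]\label{thm:optimal}
Let $n,s\ge1$ and put $i=\lfloor s/2\rfloor$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The integer $b_{n,s}$ is squarefree. Each of its prime divisors $p$
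satisfies
\[
 p(i+1)\le n,\qquad \sigma_p(n-1)\ge p-1+\min(i,p).
\]
\item Let $p$ be a prime not dividing
$(n-1)(n-2)\cdots(n-\lceil s/2\rceil+1)$. Then $p$ divides $b_{n,s}$ if
and only if $\sigma_p(n-1)\ge p-1+i$.
\end{enumerate}
\end{theorem}

For $s\le2$ the product in (b) is empty, and therefore
\begin{equation}\label{eq:onetwo}
 b_{n,1}=L_{n-1},\qquad b_{n,2}=\prod_{\sigma_p(n-1)\ge p}p .
\end{equation}
In particular $b_{3,1}=6$ and $a_{3,1}=2$. Moreover $L_{n-1}$ is the
optimal coefficient for $c_n$ on all the higher $K$-groups together.

\subsection{Norms and the proof}

The starting point is the identity of Fulton and MacPherson: the top
Chern class of $f_*E$ is the norm of the top Chern class of $E$.
Bachmann and Hoyois \cite{BH} refined this norm to a map of spaces.
A class in $K_s(X)$ is a virtual bundle on $X\times S^s$, and on a sphere
the product of two reduced classes is zero. When the norm of a sum is
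expanded, only the terms containing a single norm survive. They give
\eqref{eq:formula}.

Sections~\ref{sec:norms} and~\ref{sec:formula} carry this out.
Section~\ref{sec:upper} reduces the order of the defect to cyclic covers
of prime degree, by the usual Sylow argument, and proves the upper
bounds in every characteristic. Section~\ref{sec:examples} constructs
the examples needed for Theorem~\ref{thm:optimal}(b). They are built
from the $\mu_p$-torsors used for $K_0$ and $K_1$ in \cite[\S7]{NN}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Fix a perfect field $k$. A \emph{variety} is a smooth quasi-projective
$k$-scheme, and a \emph{cover} is a finite \'etale morphism of constant
degree. Let $\cH^j(X)$ be the space of maps from $X$ to the motivic
Eilenberg--Mac Lane space $K(\Z(j),2j)$. Thus
\[
 \pi_s\cH^j(X)=\CH^j(X,s)=H^{2j-s}(X,\Z(j)).
\]
For $s\ge1$ put $\CH^j(X\times S^s)=[S^s,\cH^j(X)]$, and define
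$K_0(X\times S^s)$ in the same way. We write
\[
 \CH^*(X\times S^s)=\CH^*(X)\oplus\eps\,\CH^*(X,s),\qquad
 K_0(X\times S^s)=K_0(X)\oplus\eps\,K_s(X).
\]
The reduced diagonal of $S^s$ is null, so $(\eps y)(\eps y')=0$. The
higher Chern classes are defined by
\[
 c(\eps x)=1+\eps\sum_{j\ge1}c_{j,s}(x).
\]
They are additive by the Whitney formula. If $L$ is a line bundle with
$c_1(L)=v$, the formula for twisting a class of rank zero gives
\begin{equation}\label{eq:twist}
 c_{n,s}([L]x)=\sum_{j=1}^n\binom{n-1}{j-1}(-v)^{n-j}c_{j,s}(x).
\end{equation}
When a prime $p$ is fixed, a bar denotes the image in
$H^{2j-s}(X,\Z/p(j))$. The group $\CH^j(X,s)/p$ injects there.

\subsection{Bundles on spheres}
Let $Z_s$ be the affine scheme obtained by gluing two algebraic
simplices $\Delta^s$ along $\partial\Delta^s$. Its faces form a finite
diagram of affine spaces with homotopy colimit $S^s$. By restriction to
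the faces, a bundle on $X\times Z_s$ has a class in $K_0(X\times S^s)$.
Similarly, a morphism $\varphi\colon X\times Z_s\to W$ to a variety
induces a ring homomorphism
$\varphi^*\colon\CH^*(W)\to\CH^*(X\times S^s)$.

\begin{lemma}\label{lem:clutch}
Let $X$ be an affine variety and $x\in K_s(X)$, $s\ge1$. There is a
vector bundle $E$ of constant rank $N$ on $X\times Z_s$ with class
$N+\eps x$.
\end{lemma}

\begin{proof}
Since $X$ is regular, $K_s(X)$ is the Karoubi--Villamayor group
$\pi_{s-1}\GL(X\times\Delta^\bullet)$ \cite[IV.11]{Weibel}. A simplicial
group is fibrant. Hence $x$ is represented by a matrix
$\gamma\in\GL_N(X\times\Delta^{s-1})$ equal to $1$ on the boundary.
Place $\gamma$ on one face of $\partial\Delta^s$ and $1$ on the others.
Use this matrix to glue trivial bundles on the two copies of
$X\times\Delta^s$. The resulting bundle has class $N\pm\eps x$, and the
sign is changed by inverting $\gamma$.
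\end{proof}

\subsection{Norms}
For a cover $f\colon X\to Y$ of degree $m$, Bachmann and Hoyois
\cite[\S\S7.2 and 14]{BH} construct maps of spaces
\[
 N_f\colon\cH^j(X)\longrightarrow\cH^{mj}(Y).
\]
These are coherently natural for base change. The norm of the identity
is the identity, and the norm of a disjoint union of covers is the
product of their norms. On $\pi_0$ they induce the norms of Fulton and
MacPherson, of which we use the following properties \cite{FM}.
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item $N_f(ab)=N_f(a)N_f(b)$, and $N_f(0)=0$ if $m>0$.
\item $N_f(c_{\rm top}(V))=c_{\rm top}(f_*V)$ for a vector bundle $V$.
\item For $\mathbf r=(r_0,\dots,r_N)$ with $\sum r_j=m$, let
$f_{\mathbf r}\colon Y_{\mathbf r}\to Y$ parametrize the ordered
decompositions of the fibers into subsets of sizes $r_j$. Let
$g_{\mathbf r,j}$ be the $j$th tautological cover of $Y_{\mathbf r}$.
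For classes $a_0,\dots,a_N$ of the same codimension,
\[
 N_f(a_0+\dots+a_N)=\sum_{\mathbf r}f_{\mathbf r*}
 \prod_{j=0}^NN_{g_{\mathbf r,j}}(a_j).
\]
\end{enumerate}
Pullbacks to the tautological covers are understood, and the norm of an
empty cover is $1$.

\section{Norms on higher Chow groups}\label{sec:norms}

Let $g\colon U\to V$ be a cover of degree $r\ge1$, and let $s\ge1$. Since
$N_g(0)=0$, applying $\pi_s$ to $N_g$ gives a homomorphism
\[
 \nu_g\colon\CH^j(U,s)\longrightarrow\CH^{rj}(V,s),\qquad
 N_g(\eps y)=\eps\,\nu_g(y).
\]
It commutes with base change. Thus the norm, which is multiplicative on
Chow rings, is additive on higher Chow groups.

\begin{lemma}\label{lem:nu}
If $g$ is a disjoint union of two covers of positive degree, then
$\nu_g=0$. If $r>1$ is a power of a prime $p$, then $p\nu_g=0$. If $r>1$
is not a prime power, then $\nu_g=0$.
\end{lemma}

\begin{proof}
In the first case $N_g(\eps y)$ is a product of two multiples of $\eps$,
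so it vanishes. For $0<a<r$, let $q\colon V_a\to V$ parametrize the
subsets with $a$ elements of the fibers of $g$. The pullback of $g$ to
$V_a$ decomposes. Hence
\[
 \binom ra\nu_g=q_*q^*\nu_g=0.
\]
The greatest common divisor of these binomial coefficients is $p$ if $r$
is a power of $p$, and is $1$ otherwise.
\end{proof}

We shall therefore need to know when a higher Chern class is divisible
by $p$.

\begin{lemma}\label{lem:low}
Let $p$ be a prime, $j\ge1$ and $x\in K_s(X)$. Then $\bar c_{j,s}(x)=0$
in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $p=\operatorname{char}k$ and $j<s$.
\item $2j\le s$.
\item $p\ne\operatorname{char}k$ and
$\sigma_p(j-1)<\min(\lfloor s/2\rfloor,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In characteristic $p$, the group $H^a(X,\Z/p(j))$ is zero for $a<j$
\cite{GL}.

(b) By (a) we may assume $p\ne\operatorname{char}k$. For $a\le j$ the
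group $H^a(X,\Z/p^e(j))$ equals
$H^a_{\text{\'et}}(X,\mu_{p^e}^{\otimes j})$ \cite{V2}. This vanishes for
$a<0$, which settles the case $2j<s$.

For $2j=s$ we show that $A=H^0(X,\Z(j))$ is $p$-divisible. Each element
of $A$ is defined on a model over a finitely generated field, so we may
replace $X$ by such a model. Since $H^{-1}(X,\Z/p(j))=0$, the group $A$
has no $p$-torsion. Moreover $A/p^e$ embeds in
$H^0_{\text{\'et}}(X,\mu_{p^e}^{\otimes j})$. These groups have bounded
order, because the cyclotomic character of a finitely generated field
has infinite image. Hence $A/p=0$.

(c) Let $P^t$ be the motivic reduced power \cite{V1}, with
$P^t=\mathrm{Sq}^{2t}$ for $p=2$. On $B\GL$, the class $P^t(\bar c_j)$ is
a multiple of $\bar c_{j+t(p-1)}$ modulo products of Chern classes. To
find the multiple, evaluate on the class $([\cO(1)]-1)\boxtimes[\cO(1)]$
of $\PP^1\times\PP^M$, with $M$ large. Write $u$ and $v$ for the two
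hyperplane classes. Then $c_j=(-1)^{j-1}uv^{j-1}$, products of Chern
classes vanish, and
$P^t(uv^{j-1})=\binom{j-1}{t}uv^{j-1+t(p-1)}$. Since $P^t$ commutes with
simplicial suspension, we obtain the Wu formula
\begin{equation}\label{eq:wu}
 P^t\bigl(\bar c_{j,s}(x)\bigr)=\binom{j-1}{t}\,\bar c_{j+t(p-1),s}(x).
\end{equation}

Suppose that $\bar c_{a+1,s}(x)=0$ and that the digit of $a$ in position
$l$ is nonzero. Taking $t=p^l$ in \eqref{eq:wu} gives
$\bar c_{a'+1,s}(x)=0$ for $a'=a-p^l+p^{l+1}$. Put
$\sigma=\sigma_p(j-1)$. Since $\sigma<p$, the integer $j-1$ is obtained
from $\sigma$ by a sequence of such moves. Finally $2(\sigma+1)\le s$, so
$\bar c_{\sigma+1,s}(x)=0$ by (b).
\end{proof}

\section{Proof of the covering formula}\label{sec:formula}

We begin with the classical expansion for a bundle, in the form we need.
Put $P_{\mathbf r,j}=g_{\mathbf r,j*}\cO$.

\begin{lemma}\label{lem:bundle}
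Let $f\colon X\to Y$ be a cover of varieties and $E$ a vector bundle of
rank $N$ on $X$. In $\CH^*(Y)$ one has
\begin{equation}\label{eq:bundle}
 c(f_*E)=\sum_{\mathbf r}f_{\mathbf r*}\prod_{j=0}^N
 N_{g_{\mathbf r,j}}\bigl(c_j(E)\bigr)\,c(P_{\mathbf r,j})^{N-j}.
\end{equation}
\end{lemma}

\begin{proof}
Take the product with $\PP^M$, for $M\ge N\deg f$, and put
$t=c_1(\cO(1))$. By (N2),
\[
 c_{\rm top}\bigl(f_*E\otimes\cO(1)\bigr)
 =N_f\Bigl(\sum_{j=0}^Nc_j(E)\,t^{N-j}\Bigr),\qquad
 N_{g_{\mathbf r,j}}(t)=c_{\rm top}\bigl(P_{\mathbf r,j}\otimes\cO(1)\bigr).
\]
Expand the first norm using (N3) and (N1). The result is an identity of
polynomials in $t$ with coefficients in $\CH^*(Y)$. Setting $t=1$ gives
\eqref{eq:bundle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Both sides commute with base change and are homotopy invariant. By
Jouanolou's device we may assume that $Y$, and hence $X$, is affine.
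Choose $E$ on $X\times Z_s$ as in Lemma~\ref{lem:clutch}. Direct image
along $f$ commutes with restriction to faces. Therefore the bundle
$f_*E$ on $Y\times Z_s$ has class
\begin{equation}\label{eq:class}
 N[f_*\cO_X]+\eps f_!x.
\end{equation}

We first check that \eqref{eq:bundle} holds for this $E$ in
$\CH^*(Y\times S^s)$. Since $X\times Z_s$ is affine, $E$ is pulled back
from a Grassmannian $\Gr$. Let $Y'$ be the Weil restriction of
$X\times\Gr$ along $f$; it is smooth and projective over $Y$. The variety
$X'=X\times_YY'$ carries a tautological bundle $E'$. The classifying map
of $E$ corresponds to a $Y$-morphism $\varphi\colon Y\times Z_s\to Y'$,
and $(X',E')$ pulls back to $(X\times Z_s,E)$. Apply
Lemma~\ref{lem:bundle} to $X'\to Y'$ and $E'$, and pull back by
$\varphi$. Products, Chern classes, transfers and norms are natural for
the resulting map of diagrams of varieties. This proves the assertion.

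For $j>0$ we have $c_j(E)=\eps\,c_{j,s}(x)$. In particular
$c_{j,s}(x)=0$ for $j>N$. If $j>0$ and $r_j>0$, the $j$th factor in
\eqref{eq:bundle} is a multiple of $\eps$. Thus a term vanishes as soon
as two of $r_1,\dots,r_N$ are nonzero.

The term with $r_0=m$ is $c(f_*\cO_X)^N$. In each remaining term,
$r_j=r\ge1$ for a single $j>0$, and $r_0=m-r$. Then $Y_{\mathbf r}=Y_r$,
and the bundle $Q_r=P_{\mathbf r,0}$ satisfies
$P_r\oplus Q_r\simeq f_r^*f_*\cO_X$. This term equals
\[
 \eps\,f_{r*}\Bigl(\nu_{g_r}\bigl(c_{j,s}(x)\bigr)\,
 c(P_r)^{N-j}c(Q_r)^N\Bigr)
 =\eps\,c(f_*\cO_X)^N\,f_{r*}\Bigl(\nu_{g_r}\bigl(c_{j,s}(x)\bigr)\,
 c(P_r)^{-j}\Bigr)
\]
by the projection formula. Divide by the unit $c(f_*\cO_X)^N$ and use
\eqref{eq:class}. We obtain
\[
 \sum_{n\ge1}c_{n,s}(f_!x)=\sum_{r=1}^m\sum_{j\ge1}
 f_{r*}\Bigl(\nu_{g_r}\bigl(c_{j,s}(x)\bigr)\,c(P_r)^{-j}\Bigr).
\]
For $r=1$ we have $f_1=f$, $g_1=\mathrm{id}_X$ and $P_1=\cO_X$. The
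component of weight $n$ is \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
By Lemma~\ref{lem:nu}, a map $\nu_{g_r}$ with $r\ge2$ is either zero or
killed by a prime. By Lemma~\ref{lem:low}(b), it therefore vanishes on
$c_{j,s}(x)$ when $2j\le s$. A nonzero term of the double sum in
\eqref{eq:formula} thus has $n\ge rj\ge2j>s$. This proves the first
assertion.

Now let $f$ be given by a finite extension of fields $L/K$. If $n>s$,
then $H^{2n-s}(K,\Z(n))=0$. Suppose $n\le s$. A separable extension is a
limit of covers of varieties over the prime field, so its defect
vanishes by the first assertion.

By composition, it remains to treat a purely inseparable extension of
degree $p$. The ring $L\otimes_KL$ is local of length $p$. Hence $f^*f_!$
and $f^*f_*$ are both multiplication by $p$. The defect is therefore
killed by $f^*$, and so by $p=f_*f^*$. But $H^a(K,\Z(n))$ has no
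$p$-torsion for $a\le n$, since $H^{a-1}(K,\Z/p(n))=0$ \cite{GL}.
\end{proof}

\section{The order of the defect}\label{sec:upper}

\subsection{Cyclic covers}

\begin{proposition}\label{prop:cyclic}
Let $f\colon X\to Y$ be a Galois cover of prime degree $p$. If
$p=\operatorname{char}k$, put $h=0$. Otherwise assume that $\cO(Y)$
contains a primitive $p$th root of unity, write
$f_*\cO_X=\bigoplus_{a=0}^{p-1}L^{\otimes a}$, and put $h=c_1(L)$. Then
\begin{equation}\label{eq:cyclic}
 \delta_{n,s}(f,x)=\sum_{\substack{j\ge1,\ t\ge0\\ pj+(p-1)t=n}}
 \binom{j+t-1}{t}\,h^{(p-1)t}\,\nu_f\bigl(c_{j,s}(x)\bigr).
\end{equation}
In particular $p\,\delta_{n,s}(f,x)=0$.
\end{proposition}

\begin{proof}
For $1<r<p$ the Galois group acts freely on subsets with $r$ elements.
Hence $Y_r$ is a union of copies of $X$, and $g_r$ is split. By
Lemma~\ref{lem:nu}, only $r=p$ contributes to \eqref{eq:formula}, and
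then $g_p=f$.

If $p\ne\operatorname{char}k$, then $ph=0$ and
$c(f_*\cO_X)=\prod_a(1+ah)=1-h^{p-1}$. If $p=\operatorname{char}k$, the
regular representation of $\Z/p$ is unipotent, so $c(f_*\cO_X)=1$.
Expanding $(1-h^{p-1})^{-j}$ gives \eqref{eq:cyclic}. The last assertion
follows from Lemma~\ref{lem:nu}.
\end{proof}

\subsection{Reduction to cyclic covers}

\begin{theorem}\label{thm:upper}
Let $k$ be any perfect field, let $n,s\ge1$, and put
$i=\lfloor s/2\rfloor$. Let $\Sigma$ consist of the primes
$p\ne\operatorname{char}k$ such that
\[
 p(i+1)\le n,\qquad\sigma_p(n-1)\ge p-1+\min(i,p),
\]
together with $p=\operatorname{char}k>0$ if $p\mid n$ and $ps\le n$. Then
$\prod_{p\in\Sigma}p$ kills every defect $\delta_{n,s}(f,x)$ over $k$.
\end{theorem}

\begin{proof}
Fix a prime $p$. It suffices to show that the image of the defect in
$\CH^n(Y,s)\otimes\Z_{(p)}$ is killed by $p$, and is zero when
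$p\notin\Sigma$.

We may assume that $Y$ is connected. Pullback along a cover of degree
prime to $p$ is injective on $p$-local higher Chow groups. Choose a
Galois cover of $Y$ that splits $f$, and replace $Y$ by its quotient by a
Sylow $p$-subgroup. If $p\ne\operatorname{char}k$, also adjoin a
primitive $p$th root of unity. Every subgroup of a finite $p$-group is
subnormal. Hence $f$ is now a disjoint union of composites of Galois
covers of degree $p$.

The defect is additive for disjoint unions, because $c_{n,s}$ is
additive. For a composite it satisfies
\[
 \delta_{n,s}(f\circ g,x)=\delta_{n,s}(f,g_!x)+f_*\delta_{n,s}(g,x).
\]
We are thus reduced to Proposition~\ref{prop:cyclic}, where the defect
is killed by $p$.

Suppose that the term of \eqref{eq:cyclic} indexed by $(j,t)$ is
nonzero. Then $\bar c_{j,s}(x)\ne0$ and $p\nmid\binom{j+t-1}{t}$. If
$p=\operatorname{char}k$, then $t=0$ and $j\ge s$ by
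Lemma~\ref{lem:low}(a). Thus $n=pj\ge ps$ and $p\in\Sigma$.

Let $p\ne\operatorname{char}k$, and put $a=j-1$. By Lemma~\ref{lem:low}
we have $j\ge i+1$ and $\sigma_p(a)\ge\min(i,p)$. The first inequality
gives $n\ge p(i+1)$. Since $p\nmid\binom{a+t}{t}$, Kummer's theorem gives
$\sigma_p(a+t)=\sigma_p(a)+\sigma_p(t)$. The relation $pj+(p-1)t=n$ can
be written
\[
 (n-1)+t=p(a+t)+(p-1).
\]
Digit sums are subadditive, so
\[
 \sigma_p(n-1)+\sigma_p(t)\ge\sigma_p(a+t)+p-1
 =\sigma_p(a)+\sigma_p(t)+p-1.
\]
Hence $\sigma_p(n-1)\ge p-1+\min(i,p)$, and $p\in\Sigma$.
\end{proof}

In characteristic zero this is Theorem~\ref{thm:optimal}(a).

\section{Examples and sharpness}\label{sec:examples}

In this section the characteristic is zero, and $p$ is a fixed prime.
For $M\ge1$ let $B_M$ be the complement of the zero section in
$\cO_{\PP^M}(-p)$. It is the base of the $\mu_p$-torsor
$\mathbf A^{M+1}\setminus0\to B_M$. Let $L$ be the pullback of $\cO(1)$
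to $B_M$, and put $h=c_1(L)$. The direct image of the structure sheaf is
$\bigoplus_{a=0}^{p-1}L^{\otimes a}$.

The Euler class of $\cO(-p)$ is zero modulo $p$. The localization
sequence therefore gives, for every variety $W$, an injection
\begin{equation}\label{eq:inject}
 H^{**}(W,\Z/p)[h]/(h^{M+1})\hookrightarrow H^{**}(W\times B_M,\Z/p).
\end{equation}
The same holds in singular cohomology over $\C$.

\subsection{From Chern classes to defects}

\begin{lemma}\label{lem:pullback}
Suppose that $1\le j<n$, that $p-1$ divides $n-j$, and that
$p\nmid\binom{n-1}{j-1}$. If $\bar c_{j,s}(y)\ne0$ for some variety $W$
and some $y\in K_s(W)$, then $p\mid b_{n,s}$.
\end{lemma}

\begin{proof}
Take $M\ge n$. Let $f$ be the pullback of the torsor to $W\times B_M$,
and put $x=f^*y$. The projection formula gives
$f_!x=\sum_{a=0}^{p-1}[L^{\otimes a}]y$ and
$f_*c_{n,s}(x)=p\,c_{n,s}(y)$. For $e>0$, the sum $\sum_aa^e$ is $-1$
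modulo $p$ if $p-1\mid e$, and is $0$ otherwise. Hence \eqref{eq:twist}
gives
\[
 \bar\delta_{n,s}(f,x)=-\sum_{\substack{l<n\\ p-1\,\mid\,n-l}}
 \binom{n-1}{l-1}h^{n-l}\,\bar c_{l,s}(y).
\]
This is nonzero by \eqref{eq:inject}. An element killed by an integer
prime to $p$ has zero reduction modulo $p$, so $p\mid b_{n,s}$.
\end{proof}

\subsection{Higher Chern classes that are not divisible by $p$}

\begin{proposition}\label{prop:classes}
Let $s\ge1$ and $j>\lfloor s/2\rfloor$. Suppose that $p$ does not divide
$(j-1)(j-2)\cdots(j-\lceil s/2\rceil+1)$. Then $\bar c_{j,s}(y)\ne0$ for
some variety $W$ and some $y\in K_s(W)$.
\end{proposition}

\begin{proof}
Suppose first that $s=2i+1$. The hypothesis implies that $i<p$ and
$p\nmid\binom{j-1}{i}$. Let $F=\Q(\sqrt{-1})$. We claim that there is
$z\in K_s(F)$ with $\bar c_{i+1,s}(z)\ne0$.

For $i=0$ take $z=3\in F^\times$. For $i\ge1$ we use that $F$ is totally
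imaginary. The group $H^1(F,\Z(i+1))$ is then finitely generated of rank
one, and the motivic spectral sequence identifies it with $K_{2i+1}(F)$
\cite[VI.8]{Weibel}. Rationally this identification is $\ch_{i+1}$; see
\cite[Lemma~2.2]{NN}. Let $z$ generate the group modulo torsion. Then
$c_{i+1,s}(z)$ is $\pm i!$ times a generator modulo torsion. Since $i<p$,
it is not divisible by $p$, which proves the claim.

Take $W=\PP^j_F$ and $y=[\cO(1)]z$, and let $v$ be the hyperplane class.
By \eqref{eq:twist}, the coefficient of $v^{j-1-i}$ in $\bar c_{j,s}(y)$
is $\pm\binom{j-1}{i}\bar c_{i+1,s}(z)$. So $\bar c_{j,s}(y)\ne0$ by the
projective bundle formula.

Now suppose that $s=2i$, and take $W=B_j$ over $\C$. The class
$z=[L]-1\in K_0(W)$ is torsion, because $z$ is nilpotent and $(1+z)^p=1$.
Choose a multiple $m$ of $4$ with $mz=0$, and a class $u\in K_1(W;\Z/m)$
with Bockstein $\partial u=z$. Let $\beta$ be the topological Bott class.
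By Suslin's theorem \cite{Suslin}, there is $b\in K_{2i}(\C;\Z/m)$ whose
image in topological $K$-theory is the reduction of $\beta^i$. Put
\[
 y=\partial(b\cdot u)\in K_{2i}(W).
\]
Its topological realization is $\partial(\beta^iu)=\beta^iz$.

The cohomology of $S^{2i}\wedge BU$ is torsion free, so the Chern classes
of $\beta^iz$ can be computed from the Chern character. Under the
suspension isomorphism this gives
\[
 c_j(\beta^iz)=\pm\frac{(j-1)!}{(j-i)!}\,s_{j-i}(z)
 =\pm(j-1)\cdots(j-i+1)\,h^{j-i}.
\]
The coefficient is prime to $p$, and $h^{j-i}\ne0$ in
$H^*(W(\C),\Z/p)$. Chern classes commute with topological realization,
so $\bar c_{j,s}(y)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}\textup{(b)}]
Write $n-1=\sum_ld_lp^l$ in base $p$. The hypothesis on $p$ says that
$d_0\ge\lceil s/2\rceil-1$. In particular $p\ge\lceil s/2\rceil\ge i$, so
the condition $\sigma_p(n-1)\ge p-1+i$ is necessary by part (a).

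Conversely, suppose that $S=\sigma_p(n-1)-(p-1)$ is at least $i$. Choose
digits $a_l\le d_l$ with
\[
 \sum_la_l=S,\qquad a_0=\min(d_0,S),
\]
and put $j=1+\sum_la_lp^l$. By Lucas's theorem, $p\nmid\binom{n-1}{j-1}$.
The digits of $n-j$ have sum $p-1$, so $n-j$ is a positive multiple of
$p-1$. Moreover $j-1\ge S\ge i$, and the last digit of $j-1$ is
$a_0\ge\lceil s/2\rceil-1$. Thus Proposition~\ref{prop:classes} applies
to $j$, and Lemma~\ref{lem:pullback} gives $p\mid b_{n,s}$.
\end{proof}

\subsection{Low weights}

Formulas \eqref{eq:ab} and \eqref{eq:onetwo} give the following values.
The second row is the bound for $b_{n,s}$ obtained in \cite{NN}.
\[
\begin{array}{c|rrrrrrrr}
 n&1&2&3&4&5&6&7&8\\\hline
 T_n/(n-1)!&2&12&12&120&60&504&168&720\\
 b_{n,1}&1&2&6&2&30&6&42&6\\
 a_{n,1}&1&1&2&1&6&1&6&3\\
 b_{n,2}&1&1&1&2&1&6&2&6\\
 a_{n,2}&1&1&1&1&1&1&2&3
\end{array}
\]

\begin{example}
For $x\in K_1(X)$ the class $u=c_{1,1}(x)$ is the determinant of $x$.
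Theorem~\ref{thm:formula} gives
\[
 \delta_{2,1}(f,x)=f_{2*}\nu_{g_2}(u),\qquad
 \delta_{3,1}(f,x)=f_{3*}\nu_{g_3}(u)-f_{2*}\bigl(c_1(P_2)\,\nu_{g_2}(u)\bigr).
\]
Both defects therefore vanish on $SK_1(X)$. The two terms of
$\delta_{3,1}$ are killed by $3$ and $2$ respectively. The factor $3$ in
the Newton class removes the first, which explains why $a_{3,1}=2$.
\end{example}

The primes left undecided by Theorem~\ref{thm:optimal} lead to a question
about the Chern classes themselves. Its analogue in topological
$K$-theory has a positive answer, by Bott periodicity.

\begin{question}
Let $s\ge3$, and suppose that $p$ divides
$(j-1)\cdots(j-\lceil s/2\rceil+1)$. Is $c_{j,s}(x)$ divisible by $p$ in
$\CH^j(X,s)$ for every variety $X$ and every $x\in K_s(X)$?
\end{question}

\end{document}
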